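# A Second-Order Local Error Framework for Rényi Divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Chewi bounded the KL divergence between two Markov chains in terms of the weak and strong errors of one step. We strengthen their theorem in two ways. First, our bound holds in Rényi divergence of every finite order and allows unbounded, state-dependent errors. Second, the strong error in their fluctuation term is replaced by the conditional mean of the error given the exact endpoint, plus a fourth-order remainder. At order one, the result needs no further assumption, implies their theorem, and can improve on it by an unbounded factor.

As an application, the randomized midpoint discretization of the Langevin diffusion reaches Rényi divergence $\varepsilon^2$ in $\widetilde O(d^{1/2}/\varepsilon^{1/2}+d^{1/3}/\varepsilon^{2/3})$ steps under a log-Sobolev inequality. The best previous bound was $\widetilde O(d^{1/2}/\varepsilon)$, even in Wasserstein distance for strongly log-concave targets. A lower bound shows that the new Rényi rate is tight up to logarithms when $\varepsilon\ge1/d$ and the condition number is bounded.

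## 1 Introduction

When a Markov kernel $P$ is replaced by an approximation $\hat P$, which part of the one-step error is still visible after $N$ steps? We study this question through the Rényi divergence
$$\mathsf R_q(\mu\hat P^N\,\|\,\nu P^N),\qquad 1\le q<\infty .$$
The case $q=1$ is the KL divergence. Orders $q>1$ also control the probabilities of rare events, as required for warm starts and for differential privacy.

### 1.1 Strengths and limitations of the KL framework

The main theorem of [AC24b] states that
$$
\mathsf{KL}(\mu\hat P^N\|\nu P^N)\lesssim c\Big[\frac{W_2^2(\mu,\nu)}{S_N}+\bar N(\bar{\mathcal E}_{\rm weak}+\gamma\bar{\mathcal E}_{\rm strong})^2+\Lambda\,\bar{\mathcal E}_{\rm strong}^2\Big]+\bar b^2 .\tag{1.1}
$$
The one-step parameters $L,\gamma,c,b,\mathcal E_{\rm weak},\mathcal E_{\rm strong}$ are recalled below. A bar over a function denotes its largest $L^2$ norm along the chain, and
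$$
S_N:=\sum_{j=0}^{N-1}L^{-j},\qquad \bar N:=N\wedge\frac1{(1-L)_+},\qquad \Lambda:=(L-1)_+N+\log(e\bar N).
$$
This bound exploits a small weak error and remains useful when $P$ is not contractive. It has two limitations.

- **It is confined to KL.** The Rényi extension in [AC24b, Appendix A] needs a uniform $W_\infty$ bound on the local error and does not use the weak error. The authors note that this assumption excludes their sampling applications, and leave its relaxation to future work.
- **It charges for all fluctuations equally.** An error that rescales the noise of $P$ changes the law at first order. An error that is centered given that noise should matter only at second order. The term $\Lambda\bar{\mathcal E}^2_{\rm strong}$ does not distinguish them.

### 1.2 Local error framework for Rényi divergence

For a real random variable $U$, define the exponential mean
$$\mathsf M_\theta[U]:=\theta^{-1}\log\mathbb Ee^{\theta U}\quad(\theta>0),\qquad \mathsf M_0[U]:=\mathbb EU .$$
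With $\hat X_n\sim\mu\hat P^n$, put
$$[F]_\theta^2:=\max_{n<N}\mathsf M_\theta[F(\hat X_n)^2],\qquad \mathcal W_\theta^2(\mu,\nu):=\inf_{X\sim\mu,\,Y\sim\nu}\mathsf M_\theta[|X-Y|^2].$$
At $\theta=0$ these are $\bar F^2$ and $W_2^2(\mu,\nu)$.

Fix $q\in[1,\infty)$ and $c>0$. Set $\lambda:=C_0(q-1)c$, where $C_0$ is a large universal constant. For each $x\in\mathbb R^d$, choose a coupling of $\hat X\sim\delta_x\hat P$ and $X\sim\delta_xP$ such that $\xi:=\hat X-X$ is square-integrable. We call it the *local coupling*. All couplings are taken to depend measurably on their parameters.

The classical local errors are $\mathcal E_{\rm weak}(x):=|\mathbb E\xi|$ and $\mathcal E_{\rm strong}(x):=\|\xi\|_{L^2}$. We also use
$$
\begin{aligned}
\mathcal E_{\rm tail}(x)^2&:=\mathsf M_\lambda\big[|\xi|^2\,\mathbf 1\{\lambda|\xi|^2>1\}\big],\\
\mathcal E_{\rm drift}(x)^2&:=\mathcal E_{\rm weak}(x)^2+\gamma^2\mathcal E_{\rm strong}(x)^2+\mathcal E_{\rm tail}(x)^2,\\
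\mathcal E_{\rm fluct}(x)^2&:=\mathbb E\big|\mathbb E[\xi\mid X]\big|^2+\mathbb E\min\{|\xi|^2,\;c|\xi|^4\}.
\end{aligned}
$$

**Theorem 1.1 (Second-order Rényi local error framework).** *Let $p=2$ if $q=1$, and $p=\infty$ if $q>1$. Suppose that the following hold for all $x,y\in\mathbb R^d$, with $1/2\le L\le2$.*

1. *Stability. Some coupling of $X\sim\delta_xP$ and $Y\sim\delta_yP$ satisfies*
$$\|X-Y\|_{L^p}\le L|x-y|,\qquad \|X-Y-(x-y)\|_{L^p}\le\gamma|x-y|.$$
2. *Regularity. $\mathsf R_{2q-1}(\delta_xP\|\delta_yP)\le c|x-y|^2$.*
3. *Cross-regularity. $\mathsf R_{2q-1}(\delta_x\hat P\|\delta_yP)\le c|x-y|^2+b(x)^2$.*

*For probability measures $\mu,\nu$ and $N\ge1$, let*
$$
\mathfrak B:=c\Big[\frac{\mathcal W^2_{\lambda/S_N}(\mu,\nu)}{S_N}+\bar N\,[\mathcal E_{\rm drift}]^2_{\lambda\bar N}+\Lambda\,[\mathcal E_{\rm fluct}]^2_{\lambda\Lambda}\Big]+[b]^2_{\lambda/c}.
$$
*Then, with universal implied constants:*

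*(i) $\mathsf R_q(\mu\hat P^N\|\nu P^N)\lesssim\mathfrak B+c\,[\mathcal E_{\rm strong}]_\lambda^2$.*

*(ii) If $q\ge2$, then $\mathsf R_{q/2}(\mu\hat P^N\|\nu P^N)\lesssim\mathfrak B$.*

**Assumptions.** At $q=1$ the hypotheses are those of [AC24b], with their two regularity constants replaced by the larger one. For $q>1$, almost sure bounds are imposed only on the exact kernel. The synchronous coupling supplies them for the Langevin diffusion.

**Interpretation for $q=1$.** Here $\lambda=0$, $\mathcal E_{\rm tail}=0$ and $\mathcal E_{\rm fluct}^2\le2\mathcal E_{\rm strong}^2$, so (i) implies (1.1). The term $\Lambda\bar{\mathcal E}_{\rm strong}^2$ has become $\Lambda\bar{\mathcal E}_{\rm fluct}^2+\bar{\mathcal E}_{\rm strong}^2$. Section 3.6 gives an example where this gains an unbounded factor, whichever coupling is used in (1.1).

**Interpretation for $q>1$.** Second moments become exponential means, and the factors $\bar N$ and $\Lambda$ are unchanged. The one new feature is that errors larger than $\lambda^{-1/2}$ are charged as bias, even if they are centered. Section 3.6 shows that this charge cannot be dropped.

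### 1.3 Application to sampling

Let $\pi\propto e^{-V}$ have condition number $\kappa$. We consider the randomized midpoint discretization of the Langevin diffusion (RM–LMC) [SL19, HBE20], under strong log-concavity (SLC) or a log-Sobolev inequality (LSI). The table lists iteration counts for $\varepsilon\le1$, omitting logarithms and dependence on $q$. Precise statements are in §4.1.

| Setting | Guarantee | Iterations | Reference |
|---|---|---|---|
| SLC, $\varepsilon\le\sqrt d/\kappa$ | $\mathsf{KL}\le\varepsilon^2$ | $\kappa d^{1/2}/\varepsilon$ | [AC24b] |
| LSI | $\mathsf{KL}\le\varepsilon^2$ | $\kappa^{3/2}d^{1/2}/\varepsilon$ | [AC24b] |
| SLC | $\mathsf R_q\le\varepsilon^2$ | $\kappa(d/\varepsilon)^{1/2}+\kappa^{4/3}(d/\varepsilon^2)^{1/3}+\kappa^{3/2}$ | Theorem 4.1 |
| LSI | $\mathsf R_q\le\varepsilon^2$ | $\kappa^{5/4}(d/\varepsilon)^{1/2}+\kappa^{4/3}(d/\varepsilon^2)^{1/3}+\kappa^{3/2}$ | Theorem 4.1 |
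| SLC, $\kappa=3$ | $\mathsf{TV}\le\varepsilon$ | at least $(d/\varepsilon)^{1/2}$ | Theorem 4.2 |

Each term in our upper bounds is at most the corresponding earlier rate, in the range where that rate applies. Our guarantees also hold at all later iterations, whereas the LSI bound of [AC24b] grows with the number of iterations.

### 1.4 Techniques

**Delaying the error.** As in [AC24b], we steer an auxiliary copy of the exact chain and pay for the steering in divergence. We steer it toward a conditional mean of the algorithm's iterate, keeping the centered part of the latest error hidden for one step. Regularity implies that the next step carries little information about the hidden part. Lemma 3.1 turns this into a coupling with a fourth-order cost.

**Paying along the path.** We record the cost of the shifts as a random variable and bound it by a telescoping sum. After truncation, the martingale terms in this sum are controlled by Hoeffding-type estimates. A single choice of shifts covers all $L\in[1/2,2]$.

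### 1.5 Related work

The auxiliary process originates in [ATW06]. Its discrete-time form is due to [AC24a, AC24b], and [ACZ25] extends the KL framework to underdamped dynamics. Rényi bounds based on shifts or Orlicz–Wasserstein distances have been proved for particular kinetic and Hamiltonian schemes [AC24c, BMW26, ZAC26]. We know of no earlier Rényi theorem for general kernels that uses the weak error.

The principle that Gaussian noise hides a centered perturbation to second order appears in [Zhai18]. It was applied to Poisson midpoint methods in [KN24, SN25], and to stochastic gradients by Paulin and Whalley (see the account in [XR26]). The closest precedents for our delay argument are two Wasserstein analyses under strong convexity. The work [CCLZ26a] splits the local error of Heun's method by conditioning on the exact endpoint. Both it and [XR26] absorb a centered error into the Gaussian noise of the next step. We show that this mechanism follows from the abstract hypotheses of [AC24b], without Gaussian noise or contractivity, and that it works in Rényi divergence.

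For RM–LMC, [CCLZ26a] lists $d^{1/2}/\varepsilon$ as the best Wasserstein upper bound, proves a Wasserstein lower bound of $(d/\varepsilon)^{1/3}$, and leaves better upper bounds open. Our lower bound combines two devices used there: oscillatory targets, and the dependence between coordinates caused by a shared midpoint. Rényi cross-regularity for midpoint kernels was proved in [Zha25]. Lemma 4.4 obtains a second-order estimate by averaging over the midpoint.

Other algorithms have much better dimension dependence than RM–LMC; see, for example, [CCLZ26b]. Our sampling results concern this particular scheme.

## 2 Preliminaries

For $q>1$, let $\mathsf R_q(\mu\|\nu):=\frac1{q-1}\log\int(\mathrm d\mu/\mathrm d\nu)^q\,\mathrm d\nu$ if $\mu\ll\nu$, and $+\infty$ otherwise. Let $\mathsf R_1:=\mathsf{KL}$. These divergences are nondecreasing in $q$ and satisfy the data-processing inequality. The weak triangle inequality (see [AC24b, Appendix A.1]) states that, for $t\in(0,1)$,
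$$\mathsf R_q(\mu\|\pi)\le\tfrac{q-t}{q-1}\mathsf R_{q/t}(\mu\|\nu)+\mathsf R_{(q-t)/(1-t)}(\nu\|\pi).$$
We use two consequences, the first of which also holds at $q=1$:
$$\mathsf R_q(\mu\|\pi)\le2\mathsf R_{2q-1}(\mu\|\nu)+\mathsf R_{2q}(\nu\|\pi),\tag{2.1}$$
$$\mathsf R_{3/2}(\mu\|\pi)\le2\mathsf R_3(\mu\|\nu)+\mathsf R_2(\nu\|\pi).\tag{2.2}$$

The exponential mean $\mathsf M_\theta$ is nondecreasing in $\theta$. For weights $a_i\ge0$ with sum $A$, Hölder's inequality gives
$$\mathsf M_\theta\Big[\sum_ia_iU_i\Big]\le\sum_ia_i\,\mathsf M_{A\theta}[U_i].\tag{2.3}$$
If $(\mathcal H_n)$ is a filtration and $U_n$ is $\mathcal H_{n+1}$-measurable, then for $\theta>0$ the tower property gives
$$\mathbb E[e^{\theta U_n}\mid\mathcal H_n]\le1\ \text{ for all }n\quad\Longrightarrow\quad\mathsf M_\theta\Big[\sum_nU_n\Big]\le0.\tag{2.4}$$

The next lemma is a discrete form of the Cauchy–Schwarz argument used with Girsanov's theorem in [AC24b, Appendix C.2].

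**Lemma 2.1 (Composition with random costs).** *Let $(Y_n)_{n\le N}$ be adapted to $(\mathcal H_n)$, with $Y_0\sim\nu$. Let $Q_n$ be the law of $Y_{n+1}$ given $\mathcal H_n$. Suppose that $\mathsf R_{2q-1}(Q_n\|\delta_{Y_n}P)\le\mathcal C_n$, where $\mathcal C_n$ is finite and $\mathcal H_n$-measurable. Then, with $\mathcal C:=\sum_{n<N}\mathcal C_n$,*
$$\mathsf R_q(\operatorname{law}Y_N\|\nu P^N)\le\mathsf M_{2(q-1)}[\mathcal C].$$

*Proof.* Put $\ell_n:=\log\frac{\mathrm dQ_n}{\mathrm d(\delta_{Y_n}P)}(Y_{n+1})$ and $\ell:=\sum_n\ell_n$, which is almost surely finite. For $\varphi\ge0$ we have $\mathbb E[e^{-\ell_n}\varphi(Y_{n+1})\mid\mathcal H_n]\le P\varphi(Y_n)$. Iterating,
$$\mathbb E[e^{-\ell}\varphi(Y_N)]\le\int\varphi\,\mathrm d(\nu P^N).$$
Hence $\operatorname{law}Y_N$ has a density $f$ with respect to $\nu P^N$, and $f(Y_N)\le\mathbb E[e^{-\ell}\mid Y_N]^{-1}$. By Jensen's inequality,
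$$\mathsf R_q(\operatorname{law}Y_N\|\nu P^N)=\mathsf M_{q-1}[\log f(Y_N)]\le\mathsf M_{q-1}[\ell].$$
If $q=1$, then $\mathbb E\ell\le\mathbb E\mathcal C$. If $q>1$, the hypothesis says that $\mathbb E[e^{2(q-1)(\ell_n-\mathcal C_n)}\mid\mathcal H_n]\le1$. Apply (2.3) and (2.4) to $\ell=(\ell-\mathcal C)+\mathcal C$. ∎

**Lemma 2.2 (Exchange of bounded sums).** *Let $U_n,V_n\in[0,K]$ be $\mathcal H_{n+1}$-measurable, with $\mathbb E[U_n\mid\mathcal H_n]\le\mathbb E[V_n\mid\mathcal H_n]$. If $0<\theta\le1/(5K)$, then $\mathsf M_\theta[\sum_n(U_n-2V_n)]\le0$.*

*Proof.* Use $e^x\le1+x+x^2$ for $|x|\le1$, and $(U_n-2V_n)^2\le K(U_n+4V_n)$. They give
$$\mathbb E[e^{\theta(U_n-2V_n)}\mid\mathcal H_n]\le1-\theta(1-5\theta K)\,\mathbb E[V_n\mid\mathcal H_n]\le1 .$$
Now apply (2.4). ∎

## 3 Framework

This section proves Theorem 1.1. Implied constants, and the constants $C,C'$, are universal and do not depend on $C_0$. Since $L\le2$, we may assume $\gamma\le3$. Write
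$$\psi(v):=\min\{|v|^2,c|v|^4\},\qquad r:=\lambda^{-1/2}\in(0,\infty].$$

### 3.1 Absorbing a centered error

**Lemma 3.1 (Absorption).** *Let $z\in\mathbb R^d$, let $\chi$ be a square-integrable random vector, and put $\zeta:=\chi-\mathbb E\chi$. There is a coupling of $X^\circ\sim\delta_zP$ and $X\sim\operatorname{law}(z+\zeta)P$ such that*
$$
|\mathbb E(X-X^\circ)|\le\gamma\|\chi\|_{L^2},\qquad \mathbb E|X-X^\circ|^2\lesssim\gamma^2\mathbb E|\chi|^2+\mathbb E\psi(\chi),\qquad\|X-X^\circ\|_{L^p}\le L\|\zeta\|_{L^p}.
$$

The coupling is a discrete Markovian projection, an idea familiar from [Gyö86] and from rectified flows [LGL23]. It lets us obtain all three bounds at once.

*Proof.* **Step 1: the output says little about $\zeta$.** Fix $t\in[0,1]$. Draw $\zeta$, and then $U\sim\delta_{z+t\zeta}P$. Write $f(U):=\mathbb E[\zeta\mid U]$. If $(\chi',\zeta')$ is an independent copy of $(\chi,\zeta)$, then $\mathbb E\zeta=0$ gives
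$$
\mathbb E|f(U)|^2=\mathbb E\langle\zeta,Pf(z+t\zeta)\rangle=\tfrac12\,\mathbb E\big\langle\zeta-\zeta',\,Pf(z+t\zeta)-Pf(z+t\zeta')\big\rangle .
$$
Let $\mathsf H^2(x,y):=\int(\sqrt{\mathrm d\delta_xP}-\sqrt{\mathrm d\delta_yP})^2$ be the squared Hellinger distance. It is at most $2$ and at most the KL divergence, so regularity gives $\mathsf H^2(x,y)\le2\min\{1,c|x-y|^2\}$. By Cauchy–Schwarz,
$$|Pf(x)-Pf(y)|^2\le2\,\mathsf H^2(x,y)\,\big(P|f|^2(x)+P|f|^2(y)\big).$$
A second use of Cauchy–Schwarz yields $\mathbb E|f(U)|^2\le(2\,\mathbb E\psi(\chi-\chi'))^{1/2}(\mathbb E|f(U)|^2)^{1/2}$. Since $\psi(\chi-\chi')\le16\psi(\chi)+16\psi(\chi')$,
$$\mathbb E\big|\mathbb E[\zeta\mid U]\big|^2\le64\,\mathbb E\psi(\chi).\tag{3.1}$$

**Step 2: the coupling.** The case $\chi=0$ is trivial. Otherwise let $M:=\lceil\mathbb E|\chi|^2/\mathbb E\psi(\chi)\rceil$. For $0\le j<M$, draw $\zeta$, and then draw $(U,U')$ from the stability coupling at the points $z+j\zeta/M$ and $z+(j+1)\zeta/M$. Let $\Pi_j$ be the resulting law of $(U,U')$. Then
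$$U'-U=\frac{\zeta+e}M\ \text{ with }\ \|e\|_{L^2}\le\gamma\|\zeta\|_{L^2},\qquad\|U'-U\|_{L^s}\le\frac{L\|\zeta\|_{L^s}}M\ \text{ for }s\in\{2,p\}.$$
The second marginal of $\Pi_j$ is the first marginal of $\Pi_{j+1}$. So there is a Markov chain $U_0,\dots,U_M$ with $(U_j,U_{j+1})\sim\Pi_j$. Take $X^\circ:=U_0$ and $X:=U_M$. The first and third claims follow by summing increments.

For the second claim, use the Doob decomposition of this chain. By (3.1), the predictable part $\sum_j\mathbb E[U_{j+1}-U_j\mid U_j]$ has $L^2$ norm at most $8(\mathbb E\psi(\chi))^{1/2}+\gamma\|\chi\|_{L^2}$. The martingale part has second moment at most
$$\sum_j\mathbb E|U_{j+1}-U_j|^2\le4\,\mathbb E|\chi|^2/M\le4\,\mathbb E\psi(\chi).\qquad∎$$

### 3.2 Construction of the auxiliary process

Fix a coupling $(\hat X_0,Y_0)$ of $\mu$ and $\nu$. For $N=1$, both parts of the theorem follow from Lemma 2.1 and (2.3), with $Y_1\sim\delta_{\hat X_0}\hat P$ and $\mathcal C_0=c|\hat X_0-Y_0|^2+b(\hat X_0)^2$. So assume $N\ge2$.

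For $n\ge1$, draw $(X_n,\hat X_n)$ from the local coupling at $\hat X_{n-1}$. Split the error $\xi_n:=\hat X_n-X_n$ into
$$\chi_n:=\xi_n\mathbf 1\{|\xi_n|\le r\},\qquad\tau_n:=\xi_n\mathbf 1\{|\xi_n|>r\}.$$
Each step is also given an independent random seed. Let $\mathcal F_0=\mathcal G_0:=\sigma(\hat X_0,Y_0)$, and define
$$\mathcal F_n:=\mathcal G_{n-1}\vee\sigma(X_n,\tau_n,\text{seed}_n),\qquad\mathcal G_n:=\mathcal F_n\vee\sigma(\hat X_n).$$
Thus $\mathcal F_n$ reveals step $n$ except for $\chi_n$. Write $\mathbb E_n:=\mathbb E[\,\cdot\mid\mathcal F_n]$ and set $\chi_0:=0$. Define
$$m_n:=\mathbb E_n\chi_n,\qquad\zeta_n:=\chi_n-m_n,\qquad Z_n:=\hat X_n-\zeta_n .$$
Then $Z_0=\hat X_0$, and $Z_n=X_n+\tau_n+m_n$ for $n\ge1$. In particular, $Z_n$ is $\mathcal F_n$-measurable.

The auxiliary process follows $Z_n$. Suppose that $n\le N-2$ and that an $\mathcal F_n$-measurable $Y_n$ has been defined. For a deterministic shift $\eta_n\in[0,1]$, put
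$$D_n:=Z_n-Y_n,\qquad\tilde Y_n:=Y_n+\eta_nD_n .$$
Conditionally on $\mathcal F_n$, the law of $X_{n+1}$ is $\operatorname{law}(Z_n+\zeta_n\mid\mathcal F_n)P$. Using seed $n+1$ and disintegration, construct two more variables, conditionally on $\mathcal F_n$:

- $X^\circ_{n+1}\sim\delta_{Z_n}P$, coupled to $X_{n+1}$ by Lemma 3.1;
- $Y_{n+1}\sim\delta_{\tilde Y_n}P$, coupled to $X^\circ_{n+1}$ by the stability coupling.

Finally set $D_{N-1}:=Z_{N-1}-Y_{N-1}$ and $Y_N:=\hat X_N$.

Apply Lemma 2.1 with the filtration $\mathcal F_0,\dots,\mathcal F_{N-2},\mathcal G_{N-1},\mathcal G_N$. Use regularity for the first $N-1$ steps and cross-regularity for the last. Since $\hat X_{N-1}-Y_{N-1}=D_{N-1}+\zeta_{N-1}$, we obtain
$$
\mathsf R_q(\mu\hat P^N\|\nu P^N)\le\mathsf M_{2(q-1)}[\mathcal C],\qquad\mathcal C:=c\sum_{n=0}^{N-2}\eta_n^2|D_n|^2+2c|D_{N-1}|^2+2c|\zeta_{N-1}|^2+b(\hat X_{N-1})^2.\tag{3.2}
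$$

### 3.3 Choice of shifts

For $k\ge1$, define
$$A_k:=\frac{7c}{S_k},\qquad s_k:=L\Big(1+\frac3{S_k}\Big)-L^2,\qquad\omega_k:=(L\wedge1)^{k-1}.$$

**Lemma 3.2 (Shifts).**

*(a) $S_ks_k\ge1/(2\omega_k)$ and $1/S_k\le\omega_k\le1$.*

*(b) Some $\eta\in[0,1]$ satisfies $c\eta^2+A_k(L^2+s_k)(1-\eta)^2\le A_{k+1}$.*

*(c) $\sum_{k\le N}\omega_k\le\bar N$ and $\sum_{k\le N}1/S_k\lesssim\Lambda$.*

*Proof.* (a) We have $(1-L)S_k=L^{1-k}-L$, so $S_ks_k=L(3-L+L^{1-k})\ge\frac12(1+L^{1-k})$. Also $S_k\ge\max\{1,L^{1-k}\}=1/\omega_k$.

(b) With $A:=A_k(L^2+s_k)$, the choice $\eta=A/(A+c)$ gives the value $(1/c+1/A)^{-1}$. Moreover,
$$7c\Big(\frac1c+\frac1A\Big)=7+\frac{S_k^2}{L(S_k+3)}\ge7+\frac{S_k-3}L\ge1+\frac{S_k}L=S_{k+1}.$$

(c) The first bound is a geometric sum. For $L=1$, we have $S_k=k$. For $L>1$,
$$1/S_k=(1-L^{-1})\big(1+(L^k-1)^{-1}\big)\le L-1+1/k.$$
For $L<1$, the AM–GM inequality gives $1/S_k\le L^{(k-1)/2}/k$. The sum is then at most $\min\{1+\log N,\ \sqrt2\log\frac2{1-L}\}$. ∎

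From now on, at step $n\le N-2$ we write $k:=N-1-n$ and take $\eta_n$ from part (b).

### 3.4 Evolution of the auxiliary process

Under the local coupling at $x$, split $\xi=\chi+\tau$ as above. Put $w(x):=|\mathbb E\chi|$ and $v(x):=\|\mathbb E[\chi\mid X,\tau]\|_{L^2}$. Both are at most $r$, and
$$w\le\mathcal E_{\rm weak}+\mathcal E_{\rm tail},\qquad v\le\mathcal E_{\rm strong},\qquad v^2\le2\mathcal E_{\rm fluct}^2+3\mathcal E_{\rm tail}^2.\tag{3.3}$$
The first two bounds follow from Jensen's inequality, which also gives $\mathbb E|\tau|^2\le\mathcal E^2_{\rm tail}$.

For the third, let $t:=\mathbb P(\tau=0\mid X)$ and $m^*:=\mathbb E[\chi\mid X,\tau=0]$. Since $\chi=0$ on $\{\tau\ne0\}$, we have $v^2=\mathbb E[t|m^*|^2]$ and $\mathbb E[\chi\mid X]=tm^*$. Now
$$t|m^*|^2\le|tm^*|^2+(1-t)r^2\le\big|\mathbb E[\xi-\tau\mid X]\big|^2+\mathbb E[|\tau|^2\mid X],$$
and taking expectations proves the bound.

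For $n\le N-2$, define
$$g_n:=X_{n+1}-X^\circ_{n+1}+m_{n+1},\qquad\bar g_n:=\mathbb E_ng_n,\qquad z_n:=(1-\eta_n)D_n.$$
Given $\mathcal G_n$, the vector $m_{n+1}$ has a mean of norm $w(\hat X_n)$ and second moment $v(\hat X_n)^2$. Lemma 3.1 therefore gives $|g_n|\le5r$ and
$$
|\bar g_n|^2\lesssim\mathbb E_n\big[\gamma^2|\chi_n|^2+w(\hat X_n)^2\big],\qquad\mathbb E_n|g_n|^2\lesssim\mathbb E_n\big[\gamma^2|\chi_n|^2+\psi(\chi_n)+v(\hat X_n)^2\big].\tag{3.4}
$$

**Lemma 3.3 (Distance recursion).** *For $n\le N-2$,*
$$c\eta_n^2|D_n|^2+A_k|D_{n+1}|^2\le A_{k+1}|D_n|^2+I_n+J_n+T_n,$$
*where*
$$
\begin{aligned}
I_n&:=A_k\big(2\langle z_n,g_n-\bar g_n\rangle-\tfrac12s_k|z_n|^2\big),\\
J_n&:=Cc\,\big(\omega_k|\bar g_n|^2+\omega_k\gamma^2|g_n|^2+|g_n|^2/S_k\big),\qquad T_n:=Cc\,\omega_k|\tau_{n+1}|^2 .
\end{aligned}
$$
*The inequality holds almost surely if $q>1$, and after applying $\mathbb E_n$ if $q=1$.*

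*Proof.* We have $D_{n+1}=\Delta+g_n+\tau_{n+1}$, where $\Delta:=X^\circ_{n+1}-Y_{n+1}$. Also $Z_n-\tilde Y_n=z_n$. If $q>1$, stability gives $|\Delta|\le L|z_n|$ and $|\Delta-z_n|\le\gamma|z_n|$. Therefore
$$|D_{n+1}|^2\le L^2|z_n|^2+2\langle z_n,g_n-\bar g_n\rangle+2|z_n|\,y+2|g_n|^2+2|\tau_{n+1}|^2,$$
where $y:=|\bar g_n|+\gamma|g_n|+L|\tau_{n+1}|$. Bound $2|z_n|y\le\frac12s_k|z_n|^2+2y^2/s_k$ and multiply by $A_k$. Lemma 3.2(a) gives $A_k/s_k\le14c\omega_k$ and $A_k\le7c\omega_k$. Lemma 3.2(b) then yields the claim.

If $q=1$, then $\tau_{n+1}=0$. The same calculation holds under $\mathbb E_n$, using $\mathbb E_n|\Delta|^2\le L^2|z_n|^2$ and $\mathbb E_n\langle\Delta-z_n,g_n\rangle\le\gamma|z_n|(\mathbb E_n|g_n|^2)^{1/2}$. ∎

### 3.5 Putting the pieces together

*Proof of Theorem 1.1(i).* We may assume that the right-hand side is finite and that the initial coupling has finite cost. For $q=1$, all variables below are then integrable, and inequalities involving $\mathcal C$ are understood in expectation.

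Put $J_{N-1}:=2c|\zeta_{N-1}|^2$. Summing Lemma 3.3 and using $A_1\ge2c$ gives
$$\mathcal C\le A_N|D_0|^2+\sum_{n\le N-2}(I_n+T_n)+\sum_{n\le N-1}J_n+b(\hat X_{N-1})^2.\tag{3.5}$$

**Replacing realized errors by local errors.** For $n\le N-2$, define
$$
\begin{aligned}
H_n&:=C'c\,\big(\omega_k\gamma^2|\chi_n|^2+\psi(\chi_n)/S_k\big),\\
K_n&:=C'c\,\big(\omega_kw(\hat X_n)^2+\omega_k\gamma^2v(\hat X_n)^2+v(\hat X_n)^2/S_k\big).
\end{aligned}
$$
Set $H_{N-1}:=2c|\chi_{N-1}|^2$ and $K_{N-1}:=0$. By (3.4), $\gamma\le3$ and $1/S_k\le\omega_k$, a large enough $C'$ ensures that
$$\mathbb E_nJ_n\le\mathbb E_n[H_n+K_n]\qquad(0\le n\le N-1).$$

Let $\bar H_n:=\mathbb E[H_n\mid\mathcal G_{n-1}]$ for $n\ge1$, and $\bar H_0:=H_0=0$. Let $\bar T_n:=Cc\,\omega_k\mathcal E_{\rm tail}(\hat X_n)^2$. Then (3.5) reads
$$\mathcal C\le\Xi_1+\Xi_2+\Xi_3+\Xi_4+A_N|D_0|^2+\Sigma+b(\hat X_{N-1})^2,$$
where
$$
\Xi_1:=\sum I_n,\quad\Xi_2:=\sum(J_n-2H_n-2K_n),\quad\Xi_3:=2\sum(H_n-2\bar H_n),\quad\Xi_4:=\sum(T_n-\bar T_n),
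$$
and $\Sigma:=4\sum\bar H_n+2\sum K_n+\sum\bar T_n$. By (3.3) and Lemma 3.2,
$$
\Sigma\le c\sum_{n\le N-2}a_n\,\mathcal E_{\rm drift}(\hat X_n)^2+c\sum_{n\le N-2}a_n'\,\mathcal E_{\rm fluct}(\hat X_n)^2+8c\,\mathcal E_{\rm strong}(\hat X_{N-2})^2\tag{3.6}
$$
for deterministic weights $a_n,a_n'\ge0$ with $\sum a_n\lesssim\bar N$ and $\sum a_n'\lesssim\Lambda$.

**Bounding the remainders.** Let $\theta:=18(q-1)$. We claim that $\mathsf M_\theta[\Xi_i]\le0$ for each $i$. For $q=1$, this follows by taking expectations. For $q>1$, the quantity $\theta cr^2=18/C_0$ is as small as we wish, and we argue as follows.

- For $\Xi_1$, Hoeffding's lemma gives
$$\mathbb E_n\exp\big(2\theta A_k\langle z_n,g_n-\bar g_n\rangle\big)\le\exp\big(50\,\theta^2A_k^2r^2|z_n|^2\big).$$
Since $A_k/s_k\le14c$, we get $\mathbb E_ne^{\theta I_n}\le1$ once $1400\,\theta cr^2\le1$. Apply (2.4).
- For $\Xi_2$ and $\Xi_3$, the variables $J_n,H_n,K_n,\bar H_n$ are nonnegative and $O(cr^2)$. Apply Lemma 2.2, with the filtration $(\mathcal F_n)$ for $\Xi_2$ and $(\mathcal G_n)$ for $\Xi_3$.
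- For $\Xi_4$, we have $\theta Cc\le\lambda$. The definition of $\mathcal E_{\rm tail}$ then gives $\mathbb E[e^{\theta(T_n-\bar T_n)}\mid\mathcal G_n]\le1$. Apply (2.4).

**Conclusion.** After inserting (3.6), the bound on $\mathcal C$ has nine terms. By (2.3), $\mathsf M_{2(q-1)}[\mathcal C]$ is at most the sum of their exponential means $\mathsf M_\theta$. Apply (2.3) once more to each weighted sum in (3.6). For large $C_0$, we obtain from (3.2) that
$$
\begin{aligned}
\mathsf R_q(\operatorname{law}\hat X_N\|\nu P^N)\lesssim{}&\frac c{S_N}\mathsf M_{\lambda/S_N}[|D_0|^2]+c\bar N[\mathcal E_{\rm drift}]^2_{\lambda\bar N}+c\Lambda[\mathcal E_{\rm fluct}]^2_{\lambda\Lambda}\\
&+c\,\mathsf M_\lambda[\mathcal E_{\rm strong}(\hat X_{N-2})^2]+\mathsf M_{\lambda/c}[b(\hat X_{N-1})^2].
\end{aligned}\tag{3.7}
$$
Take the infimum over the initial coupling. ∎

*Proof of Theorem 1.1(ii).* The derivation of (3.7) does not require the same approximate kernel at each step. The local errors and $b$ evaluated at $\hat X_n$ are those of the kernel applied at time $n$.

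Apply it to the chain whose last two steps use $P$, with $\xi=0$ and $b=0$ at those steps. The second line of (3.7) vanishes, so
$$\mathsf R_q(\mu\hat P^{N-2}P^2\|\nu P^N)\lesssim\mathfrak B.$$
Next apply Lemma 2.1 to the last two steps of the original chain, using cross-regularity with $y=x$. This gives
$$\mathsf R_q(\mu\hat P^N\|\mu\hat P^{N-2}P^2)\le2\,[b]^2_{4(q-1)}.$$
Combine the two bounds using (2.1) at order $q/2$. ∎

### 3.6 Illustrative toy examples

**An unbounded gain in KL.** Let $d=1$, let $s>0$ be small, and let $\delta_xP=\mathcal N((1+s)x,1)$. Then $L=1+s$ and $\gamma=s$. Obtain $\hat X$ by rounding $X$ randomly and without bias to a neighboring point of $s\mathbb Z$, and then adding independent uniform noise on $[-s/4,s/4]$.

The density of $\hat X$ is at most $1$ and $|\xi|\le2s$, so the hypotheses at $q=1$ hold with $c,b=O(1)$. Also $\mathbb E[\xi\mid X]=0$, whence $\mathcal E_{\rm drift}^2+\mathcal E_{\rm fluct}^2\lesssim s^4$. For $\mu=\nu$ and $N\asymp s^{-4}$, Theorem 1.1(i) bounds the KL divergence by $O(1)$.

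On the other hand, $\hat X$ always lies within $s/4$ of $s\mathbb Z$, while $X$ is at distance at least $3s/8$ from it with constant probability. Every coupling therefore has $\mathcal E_{\rm strong}\gtrsim s$. The right-hand side of (1.1) is then at least of order $sN\cdot s^2\asymp1/s$.

**The tail term is needed.** Let $\delta_xP=\mathcal N(x,1)$, and let $\xi=\pm s$ have an independent fair sign. The half-line $[Ns,\infty)$ has probability at least $2^{-N-1}$ under $\delta_0\hat P^N$, and at most $e^{-Ns^2/2}$ under $\delta_0P^N$. By data processing, for $q>1$,
$$\mathsf R_q(\delta_0\hat P^N\|\delta_0P^N)\ge\frac{Ns^2}2-\frac q{q-1}(N+1)\log2 .$$
For large fixed $s$ this grows linearly in $N$. Here $\mathcal E_{\rm weak}=\gamma=0$ and $L=1$, so without $\mathcal E_{\rm tail}$ the theorem would assert logarithmic growth.

## 4 Randomized midpoint discretization

Let $\pi\propto e^{-V}$, where $V\in C^2(\mathbb R^d)$ and $-\beta I\preceq\nabla^2V\preceq\beta I$. Let $(P_t)$ be the semigroup of the diffusion $\mathrm dY_t=-\nabla V(Y_t)\,\mathrm dt+\sqrt2\,\mathrm dB_t$, and put $P:=P_h$. One step of RM–LMC from $x$ is
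$$\hat X=x-h\nabla V\big(x-uh\nabla V(x)+\sqrt{2h}\,B_u\big)+\sqrt{2h}\,B_1,$$
where $B$ is a standard Brownian motion and $u$ is an independent uniform variable on $[0,1]$. Let $\hat P$ be its kernel.

We say that $\pi$ satisfies LSI with constant $1/\alpha$ if $\operatorname{ent}_\pi(f^2)\le\frac2\alpha\int|\nabla f|^2\,\mathrm d\pi$ for all smooth $f$.

### 4.1 Results

**Theorem 4.1 (RM–LMC in Rényi divergence).** *Suppose that $\pi$ satisfies LSI with constant $1/\alpha$, and let $\kappa:=\beta/\alpha\ge1$. Put $\kappa_*:=1$ if $\nabla^2V\succeq\alpha I$, and $\kappa_*:=\kappa$ otherwise. Fix $q\in[1,\infty)$, $\varepsilon\in(0,1]$, and $\mu$ with $\bar d:=d+\mathsf R_2(\mu\|\pi)<\infty$. Let $\ell:=\log(e\kappa\bar d/\varepsilon)$, and choose*
$$\beta h=\frac{c_q}\ell\min\Big\{\Big(\frac{\varepsilon^2}{\kappa_*d^2}\Big)^{1/4},\ \Big(\frac{\varepsilon^2}{\kappa\bar d}\Big)^{1/3},\ \kappa^{-1/2}\Big\},$$
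*where $c_q>0$ is small and depends only on $q$. Then $\mathsf R_q(\mu\hat P^n\|\pi)\le\varepsilon^2$ for every $n\ge N$, where*
$$N\lesssim_q\ell^2\Big(\frac{\kappa\kappa_*^{1/4}d^{1/2}}{\varepsilon^{1/2}}+\frac{\kappa^{4/3}\bar d^{1/3}}{\varepsilon^{2/3}}+\kappa^{3/2}\Big).$$

The table in §1.3 takes $\bar d=\widetilde O(d)$, which is the initialization assumed under LSI in [AC24b]. Under SLC it holds for $\mu=\mathcal N(x_\star,\beta^{-1}I)$, where $x_\star$ minimizes $V$. By Talagrand's inequality, the conclusion also gives $\alpha W_2^2(\mu\hat P^n,\pi)\le2\varepsilon^2$. Unlike [AC24b], this application does not treat Dirac initializations or targets that are only weakly log-concave.

**Theorem 4.2 (Lower bound).** *There are universal constants $h_0,\varepsilon_0>0$ with the following property. Let $d\ge2$, $0<h\le h_0$ and $0<\varepsilon\le\varepsilon_0$. Suppose that $\mathsf{TV}(\mu\hat P^n,\pi)\le\varepsilon$ for all $n\ge N$, all $V$ with $I\preceq\nabla^2V\preceq3I$, and all $\mu$ with $\mathsf R_2(\mu\|\pi)\le1$. Then $N\gtrsim\sqrt{d/\varepsilon}$.*

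When $\varepsilon\ge1/d$, we have $d^{1/3}\varepsilon^{-2/3}\le\sqrt{d/\varepsilon}$. By Pinsker's inequality, the two theorems then match up to logarithms at bounded condition number. We do not know the sharp rate for $\varepsilon<1/d$. Theorem 4.2 is proved in §A.3.

### 4.2 One-step estimates

By monotonicity, assume $q\ge2$. We apply Theorem 1.1(ii) at order $4q$. Here and in §4.3, §A.1 and §A.2, implied constants and the word "small" may depend on $q$. Write
$$\bar h:=\beta h,\qquad a=a(x):=\sqrt h\,|\nabla V(x)|.$$

For $\bar h\le1/2$, the synchronous coupling and Grönwall's inequality give almost sure stability with $L=e^{\bar h}$ and $\gamma=2\bar h$. Under SLC we take $L=e^{-\alpha h}$ instead. Wang's Harnack inequality [Wan97], in the dual form of [AC24a], gives for every $s\ge1$
$$\mathsf R_s(\delta_xP\|\delta_yP)\le\frac{s\beta\,|x-y|^2}{2(1-e^{-2\beta h})}\le\frac{s|x-y|^2}h.\tag{4.1}$$
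Take $c:=16q/h$, so that $\lambda\asymp c\asymp1/h$. The next two lemmas are proved in Appendix A.

**Lemma 4.3 (Local errors).** *If $d\bar h^2$ is small, then there are a local coupling and a constant $K=K(q)$ such that*
$$c\,\mathcal E_{\rm drift}^2\lesssim\bar h^4(d+a^2)+\big(K\bar h^2a^2-\tfrac14\big)_+,\qquad c\,\mathcal E_{\rm fluct}^2\lesssim\bar h^4d^2+\bar h^2a^2 .$$

**Lemma 4.4 (Second-order one-step bound).** *Fix $s\ge2$, and let $\sigma^2:=\bar h^2(d+a^2)$. If $\bar h$ is small in terms of $s$, then $\mathsf R_s(\delta_x\hat P\|\delta_xP)\lesssim_s\sigma^2$. If also $\sigma\le1/2$, then*
$$\mathsf R_s(\delta_x\hat P\|\delta_xP)\lesssim_s\sigma^4\log^2(1/\sigma).$$

Suppose that $d\bar h^2$ is small. Use the first bound of Lemma 4.4 when $a^2\ge d$, and the second otherwise. Together with (2.1) and (4.1), this proves cross-regularity at order $8q-1$, with
$$b^2\lesssim\bar h^4d^2\log^2(1/\bar h)+\bar h^2a^2.\tag{4.2}$$

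### 4.3 Proof of Theorem 4.1

**Gradient control.** We use the known sub-Gaussianity of $\nabla V$ under $\pi$ (see [AC24b, Appendix C.3]), whose proof is short. Smoothness gives $V(x-y)\le V(x)-\langle y,\nabla V(x)\rangle+\beta|y|^2/2$. Hence $\int e^{\langle y,\nabla V\rangle}\mathrm d\pi\le e^{\beta|y|^2/2}$. Averaging over $y\sim\mathcal N(0,I/(2\beta))$ gives $\int e^{|\nabla V|^2/(4\beta)}\mathrm d\pi\le2^{d/2}$.

Put $G:=|\nabla V|^2/(12\beta)$, so that $a^2=12\bar hG$. Call a measure $\rho$ *admissible* if $\mathsf R_{3/2}(\rho\|\pi)\le\bar d$. For such $\rho$, Hölder's inequality gives $\int e^G\mathrm d\rho\le e^{\bar d/3}2^{d/6}\le e^{\bar d}$. Thus, under an admissible measure,
$$\mathsf M_\theta[G]\le\bar d,\qquad\mathsf M_\theta[(G-t)_+]\le e^{\bar d-t}\qquad(0\le\theta\le1).\tag{4.3}$$

**Convergence of the diffusion.** We use two standard consequences of LSI:

- $\mathsf R_s(\rho P_t\|\pi)\le e^{-2\alpha t/s}\,\mathsf R_s(\rho\|\pi)$ for $s\ge1$ [VW19];
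- $\|P_tf\|_{L^s(\pi)}\le\|f\|_{L^{3/2}(\pi)}$ whenever $0\le s-1\le e^{2\alpha t}/2$ [Gro75].

By reversibility, the second gives $\mathsf R_{2q}(\rho P_t\|\pi)\le\mathsf R_{3/2}(\rho\|\pi)$ for $t\ge\log(4q)/(2\alpha)$. Take $N:=\lceil C_q\ell/(\alpha h)\rceil$, with $C_q$ large and independent of $c_q$. The first fact then gives
$$\mathsf R_{2q}(\rho P^N\|\pi)\le\varepsilon^2/2\quad\text{for every admissible }\rho.\tag{4.4}$$

**Discretization error.** Let $1\le n\le N$, and suppose that $\rho\hat P^j$ is admissible for all $j<n$. Apply Theorem 1.1(ii) over $n$ steps, with both chains started from $\rho$. We have $\bar N\le N$, $\Lambda\lesssim N$, and $\Lambda\lesssim\kappa_*\ell+\log N$.

The choice of $h$ makes $d\bar h^2$, $\bar d\bar h^3$ and $N\bar h^3\lesssim\kappa\ell\bar h^2$ all small. With $t:=1/(48K\bar h^3)\ge2\bar d$, Lemma 4.3 reads
$$c\,\mathcal E_{\rm drift}^2\lesssim\bar h^4d+\bar h^5G+\bar h^3(G-t)_+,\qquad c\,\mathcal E_{\rm fluct}^2\lesssim\bar h^4d^2+\bar h^3G.$$
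Insert these bounds and (4.2) into $\mathfrak B$, and separate the terms by (2.3). Every resulting exponential mean of $G$ or $(G-t)_+$ has parameter $O(N\bar h^3)\le1$, so (4.3) applies. Since $e^{-t/2}\lesssim\bar h$,
$$
\begin{aligned}
\mathsf R_{2q}(\rho\hat P^n\|\rho P^n)&\lesssim N\bar h^4\bar d+\big(\Lambda+\log^2(1/\bar h)\big)\big(\bar h^4d^2+\bar h^3\bar d\big)\\
&\lesssim\ell^2\log^2(1/c_q)\,\big(\kappa\bar d\bar h^3+\kappa_*d^2\bar h^4\big)\lesssim c_q^3\log^2(1/c_q)\,\varepsilon^2 .
\end{aligned}
$$
For small $c_q$, we conclude that
$$\mathsf R_{2q}(\rho\hat P^n\|\rho P^n)\le\varepsilon^2/4.\tag{4.5}$$

**Induction.** The measure $\mu$ is admissible. Suppose that $\mu\hat P^j$ is admissible for all $j<n$.

If $n<N$, then (2.2), (4.5) and data processing give
$$\mathsf R_{3/2}(\mu\hat P^n\|\pi)\le\varepsilon^2/2+\mathsf R_2(\mu\|\pi)\le\bar d.$$
If $n\ge N$, put $\rho:=\mu\hat P^{n-N}$. Then (2.1), (4.4) and (4.5) give
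$$\mathsf R_q(\mu\hat P^n\|\pi)\le2\mathsf R_{2q}(\rho\hat P^N\|\rho P^N)+\mathsf R_{2q}(\rho P^N\|\pi)\le\varepsilon^2 .$$
In both cases $\mu\hat P^n$ is admissible, so the last display holds for all $n\ge N$. Finally, $N\lesssim\kappa\ell/\bar h$, which is the stated bound. ∎

## Appendix A. Proofs for Section 4

For §A.1 and §A.2, fix $x$ and define, for $t\in[0,1]$,
$$x_t:=x-th\nabla V(x),\qquad F_t(z):=-\sqrt{h/2}\,\big(\nabla V(x_t+\sqrt{2h}\,z)-\nabla V(x)\big).$$
The map $F_t$ is $\bar h$-Lipschitz, and $|F_t(z)|\le\bar h(ta+|z|)$. Let $U$ solve $\mathrm dU_t=F_t(U_t)\,\mathrm dt+\mathrm dB_t$ with $U_0=0$. Then
$$X=x_1+\sqrt{2h}\,U_1\sim\delta_xP,\qquad\hat X=x_1+\sqrt{2h}\,\big(B_1+F_u(B_u)\big)\sim\delta_x\hat P.\tag{A.1}$$

Let $B_*:=\sup_{t\le1}|B_t|$. The reflection principle, applied to each coordinate, gives
$$\mathsf M_{1/4}[B_*^2]\lesssim d,\qquad\|B_*\|_{L^m}\lesssim_m\sqrt d.\tag{A.2}$$

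### A.1 Proof of Lemma 4.3

Use the coupling (A.1). For $\bar h\le1/2$, the integral equation for $U$ gives $\sup_t|U_t-B_t|\le2\bar h(a+B_*)$. The local error is $\xi=\sqrt{2h}\,\big(F_u(B_u)-\int_0^1F_t(U_t)\,\mathrm dt\big)$. Hence
$$|\xi|\lesssim\sqrt h\,\bar h\,(a+B_*),\qquad\big|\mathbb E[\xi\mid B]\big|\lesssim\sqrt h\,\bar h^2(a+B_*).$$
Since $X$ is a function of $B$, it follows that
$$c\,\mathcal E_{\rm weak}^2\le c\,\mathbb E|\mathbb E[\xi\mid X]|^2\lesssim\bar h^4(d+a^2),\qquad c\gamma^2\mathcal E_{\rm strong}^2\lesssim\bar h^4(d+a^2).$$
Bound $\psi(\xi)$ by $|\xi|^2$ when $a\ge B_*$, and by $c|\xi|^4$ otherwise. This gives $c\,\mathbb E\psi(\xi)\lesssim\bar h^2a^2+\bar h^4d^2$, which proves the bound on $\mathcal E_{\rm fluct}$.

For the tail, choose $K$ so that $\lambda|\xi|^2\le K\bar h^2(a^2+B_*^2)$. We have $y\mathbf 1\{y>1\}\le2(y-\frac12)_+$. So if $8K\bar h^2\le1$,
$$\lambda|\xi|^2\mathbf 1\{\lambda|\xi|^2>1\}\le2\Big(K\bar h^2a^2-\frac14\Big)_++\Big(\frac{B_*^2}4-\frac1{16K\bar h^2}\Big)_+.$$
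By (A.2), the exponential mean $\mathsf M_1$ of the last term is at most $\exp(O(d)-1/(16K\bar h^2))$. This is $O(\bar h^4)$ when $d\bar h^2$ is small. Since $\lambda\asymp c$, the bound on $\mathcal E_{\rm drift}$ follows. ∎

### A.2 Proof of Lemma 4.4

Densities, integrals and norms of functions are taken with respect to the standard Gaussian measure. Let $\varrho$ be the density of $U_1$. For $\theta\in[0,1]$, let $\varrho_{u,\theta}$ be the density of $B_1+\theta F_u(B_u)$, and put $\hat\varrho:=\int_0^1\varrho_{u,1}\,\mathrm du$. By (A.1), it suffices to compare $\hat\varrho$ with $\varrho$. Only finitely many exponents $m$ are used below, and $\bar h$ is small in terms of all of them.

**Step 1: moments of the exact density.** Put $M_t:=\int_0^t\langle F_v(B_v),\mathrm dB_v\rangle$ and $\mathcal Z_t:=\exp(M_t-\frac12\langle M\rangle_t)$. We have $\langle M\rangle_1\le2\bar h^2(a^2+B_*^2)$. By (A.2), Novikov's condition holds, so Girsanov's theorem gives $\varrho(B_1)=\mathbb E[\mathcal Z_1\mid B_1]$. For real $m$, Cauchy–Schwarz and the exponential supermartingale of $2mM$ give
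$$\mathbb E\mathcal Z_t^m\le\big(\mathbb Ee^{(2m^2-m)\langle M\rangle_t}\big)^{1/2}\le e^{O_m(\sigma^2)}.$$
By Jensen's inequality,
$$\int\varrho^{-m}\le e^{O_m(\sigma^2)}\qquad(m\ge0).\tag{A.3}$$

**Step 2: moments of the approximate densities.** We use the Gaussian change of variables, a finite-dimensional counterpart of the anticipating Girsanov argument in [Zha25]. Let $Z$ be a standard Gaussian vector and $\phi(z):=\theta F_u(\sqrt u\,z)/\sqrt u$. Then $\phi$ is $\bar h$-Lipschitz and $|\phi(z)|\le\bar h(a+|z|)$.

For $|t|\bar h\le1/2$, the map $z\mapsto z+t\phi(z)$ is a diffeomorphism. Hence
$$\mathcal J_t(z):=\det(I+t\nabla\phi(z))\exp\big(-t\langle z,\phi(z)\rangle-\tfrac12t^2|\phi(z)|^2\big)$$
satisfies $\mathbb E\mathcal J_t(Z)=1$. The density $f$ of $Z+\phi(Z)$ satisfies $f(z+\phi(z))=1/\mathcal J_1(z)$.

In $t\log\mathcal J_1-\log\mathcal J_t$, the terms $\langle z,\phi\rangle$ and $\operatorname{tr}\nabla\phi$ cancel. What remains is $O_t(\bar h^2d+|\phi|^2)$. Taking $t=2(1-m)$, Cauchy–Schwarz and (A.2) give
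$$\int f^m=\mathbb E\,\mathcal J_1(Z)^{t/2}\le\big(\mathbb E[\mathcal J_1(Z)^t/\mathcal J_t(Z)]\big)^{1/2}\le e^{O_m(\sigma^2)}.$$
Now scale by $\sqrt u$ and add the independent increment $B_1-B_u$. Data processing, followed by convexity, gives
$$\int\varrho_{u,\theta}^m\le e^{O_m(\sigma^2)},\qquad\int\hat\varrho^{\,m}\le e^{O_m(\sigma^2)}\qquad(m\ge1).\tag{A.4}$$

By (A.3), (A.4) and Cauchy–Schwarz, $\int\hat\varrho^{\,s}\varrho^{1-s}\le e^{O_s(\sigma^2)}$. This is the first claim. From now on assume $\sigma\le1/2$, so all these moments are $O(1)$. Note also that $\|F_t(B_t)\|_{L^m}\lesssim_m\sigma$.

**Step 3: expansion of $\varrho$.** Define $\varrho_{\rm lin}(B_1):=\mathbb E[M_1\mid B_1]$. We have $\mathcal Z_t-1=\int_0^t\mathcal Z_v\,\mathrm dM_v$. The Burkholder–Davis–Gundy and Hölder inequalities therefore give $\|\mathcal Z_t-1\|_{L^8}\lesssim\sigma$. Applying them again to $\mathcal Z_1-1-M_1=\int_0^1(\mathcal Z_t-1)\,\mathrm dM_t$, and conditioning on $B_1$, gives
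$$\|\varrho-1-\varrho_{\rm lin}\|_4\lesssim\sigma^2.\tag{A.5}$$
For $\varphi\in C_c^\infty$, the Clark–Ocone formula and Itô's isometry identify the linear term:
$$\int\varphi\,\varrho_{\rm lin}=\int_0^1\mathbb E\langle\nabla\varphi(B_1),F_u(B_u)\rangle\,\mathrm du.\tag{A.6}$$

**Step 4: expansion of $\hat\varrho$.** Let $\varphi\in C_c^\infty$ with $\|\varphi\|_{4/3}\le1$, and put $\Phi_u(\theta):=\mathbb E\varphi(B_1+\theta F_u(B_u))$. By (A.6),
$$\int\varphi\,(\hat\varrho-1-\varrho_{\rm lin})=\int_0^1\big(\Phi_u(1)-\Phi_u(0)-\Phi_u'(0)\big)\,\mathrm du.$$
Write $F:=F_u(B_u)$ and $Z':=(B_1-B_u)/\sqrt{1-u}$. The vector $Z'$ is standard Gaussian and independent of $B_u$. Integration by parts in $Z'$ gives
$$\Phi_u'(\theta)=\frac{\mathbb E[\varphi(B_1+\theta F)\langle F,Z'\rangle]}{\sqrt{1-u}},\qquad\Phi_u''(\theta)=\frac{\mathbb E\big[\varphi(B_1+\theta F)\big(\langle F,Z'\rangle^2-|F|^2\big)\big]}{1-u}.$$
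By (A.4), $\mathbb E|\varphi(B_1+\theta F)|^{8/7}\le\|\varphi\|_{4/3}^{8/7}\,\|\varrho_{u,\theta}\|_7\lesssim1$. The other factors in the two numerators have $L^8$ norms $O(\sigma)$ and $O(\sigma^2)$, respectively. Hölder's inequality and duality now give
$$\|\hat\varrho-1-\varrho_{\rm lin}\|_4\lesssim\int_0^1\min\Big\{\frac\sigma{\sqrt{1-u}},\frac{\sigma^2}{1-u}\Big\}\,\mathrm du\lesssim\sigma^2\log\frac1\sigma.\tag{A.7}$$

**Step 5: conclusion.** For $y\ge0$ and $s\ge2$, we have $y^s-1-s(y-1)\lesssim_s(y-1)^2(1+y^{s-2})$. Take $y=\hat\varrho/\varrho$ and integrate against $\varrho$. By Hölder's inequality, (A.3) and (A.4),
$$\int\hat\varrho^{\,s}\varrho^{1-s}-1\lesssim_s\int(\hat\varrho-\varrho)^2\big(\varrho^{-1}+\hat\varrho^{\,s-2}\varrho^{1-s}\big)\lesssim_s\|\hat\varrho-\varrho\|_4^2 .$$
The second claim follows from (A.5) and (A.7). ∎

### A.3 Proof of Theorem 4.2

**The step size must be small.** Take $V(x):=\sum_i\big(x_i^2+h\cos(x_i/\sqrt h)\big)$, so that $I\preceq\nabla^2V\preceq3I$. The hypothesis at times $N$ and $N+1$, together with data processing, gives $\mathsf{TV}(\pi\hat P,\pi)\le2\varepsilon$. We show that
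$$\mathsf{TV}(\pi\hat P,\pi)\gtrsim\min\{1,dh^2\}.\tag{A.8}$$

Start one step from $\pi$ and condition on $u$. The output coordinates are then i.i.d. Let $y$, $y^+$ and $\hat y$ denote one coordinate of the input, midpoint and output, each divided by $\sqrt h$. Then
$$y^+=y-uh(2y-\sin y)+\sqrt2B_u,\qquad\hat y=y-h(2y^+-\sin y^+)+\sqrt2B_1.$$
The density of $y$ is proportional to $e^{-hy^2-h\cos y}$. So $\mathbb Ey^2=O(1/h)$, and $e^{iy}$ converges in total variation to the uniform law on the circle as $h\to0$.

Uniformly in $u$, with remainder in $L^2$,
$$\hat y=y_0+h\Gamma_u+O(h^{3/2}),\qquad y_0:=(1-2h)y+\sqrt2B_1,\qquad\Gamma_u:=\sin(y+\sqrt2B_u)-2\sqrt2B_u .$$
Expand the cosine, and then average over the asymptotically uniform phase of $y$:
$$
\begin{aligned}
\mathbb E[\cos\hat y\mid u]&=\mathbb E\cos y_0-h\,\mathbb E\big[\Gamma_u\sin(y+\sqrt2B_1)\mid u\big]+O(h^{3/2})\\
&=\mathbb E\cos y_0-\tfrac h2e^{-(1-u)}+o(h).
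\end{aligned}
$$
The first term does not depend on $u$ and has absolute value at most $1/e$.

Turn each output coordinate independently into a bit, equal to $1$ with probability $(1+\cos\hat y)/2$. Given $u$, these bits are i.i.d. with some mean $p_u\in[1/4,3/4]$. For small $h_0$, the expansion provides $p_-<p_+$ in $[1/4,3/4]$ such that
$$p_+-p_-\gtrsim h,\qquad p_u\ge p_+\ \text{ for }u\le\tfrac13,\qquad p_u\le p_-\ \text{ for }u\ge\tfrac23 .$$

Let $k:=\lfloor d/2\rfloor$. A standard binomial estimate gives $\mathsf{TV}(\mathrm{Bin}(k,p_+),\mathrm{Bin}(k,p_-))\gtrsim\min\{1,h\sqrt k\}$. The likelihood ratio is monotone, so this distance is attained by an event of the form "at least $j$ ones". The probability $f(p)$ of that event under $\mathrm{Bin}(k,p)$ is increasing in $p$. Hence $\operatorname{Var}f(p_u)\gtrsim\min\{1,dh^2\}$.

Consider this event on two disjoint blocks of $k$ bits. Under $\pi\hat P$, the two indicators have covariance $\operatorname{Var}f(p_u)$. Under the product measure $\pi$, their covariance is zero. These covariances differ by at most $3\,\mathsf{TV}(\pi\hat P,\pi)$, which proves (A.8). For small $\varepsilon_0$, it follows that $h\lesssim\sqrt{\varepsilon/d}$.

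**Small steps force many iterations.** Take $V(x)=|x|^2/2$ and $\mu=\mathcal N(e_1,I)$, so that $\mathsf R_2(\mu\|\pi)=1$. The update is
$$\hat X=(1-h+uh^2)\,x+\sqrt{2h}\,(B_1-hB_u).$$
Suppose that $Nh\le1/2$. After $N$ steps, the first coordinate then has mean at least $1/2$ and second moment at most $3$. By Cauchy–Schwarz, $1/2\le(8\,\mathsf{TV}(\mu\hat P^N,\pi))^{1/2}$. This contradicts the hypothesis if $\varepsilon_0<1/32$. Therefore $N>1/(2h)\gtrsim\sqrt{d/\varepsilon}$. ∎
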